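\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\gs}{\gamma_{\rm s}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\WW}{\mathcal W}
\newcommand{\KK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Small deviations with immigration: a short proof]
{Small deviations of a Galton--Watson process with immigration: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small {\bf Abstract:} Let $\WW$ be the martingale limit of a Galton--Watson process
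with immigration whose minimal population size grows linearly. Sidorova found the exact
asymptotics of $\P\{\WW<\e\}$ as $\e\downarrow0$ and, given $\WW<\e$, the fluctuations
of the first generation that exceeds the minimal size. We give a short self-contained
proof of both theorems under the original assumptions. Because generation $N$ contains
at least $N$ individuals, the normalised integrand in the inversion formula has one
integrable majorant on the whole line, and both results follow by dominated convergence.
We also obtain Sidorova's theorem on the first branching time without immigration by a
direct argument.}
\end{quote}

\medskip
{\small {\bf AMS Subject Classification:} Primary 60J80. Secondary 60F10.}

\section{Introduction and main results}

\subsection{Galton--Watson process without immigration}

Consider a Galton--Watson process $(Z_n:n\ge0)$ with $Z_0=1$, whose offspring variable
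$X$ has distribution $(p_k)$. Throughout the paper
\begin{align*}
p_0=0,\qquad 0<p_1<1,\qquad \E X\log X<\infty .
\end{align*}
Put $a=\E X>1$. The Kesten--Stigum theorem~\cite{AN} states that the
\emph{martingale limit} $W=\lim Z_n/a^n$ exists and lies in $(0,\infty)$ almost surely.

The assumption $p_1>0$ places us in the \emph{Schr\"oder case}. Here Dubuc~\cite{D1,D2}
proved that
\begin{align*}
\P\{W<\e\}\asymp\e^{\tau}\quad\text{as }\e\downarrow0,
\qquad\text{where }\tau=\frac{\log(1/p_1)}{\log a}.
\end{align*}
Biggins and Bingham~\cite{BB} sharpened this to an equivalence with a multiplicatively
periodic factor, and M\"orters and Ortgiese~\cite{MO} gave an elementary proof of the
order of magnitude. In the \emph{B\"ottcher case} $p_1=0$, which we do not consider,
the exact tail is due to Fleischmann and Wachtel~\cite{FW}.

The effect of the condition $W<\e$ on the tree was studied in~\cite{BGMS}. It delays
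the first branching time $K=\min\{n:Z_n>1\}$ until about generation
\begin{align*}
\gs\equiv\gs(\e)=\frac{\log(1/\e)}{\log a}.
\end{align*}
Sidorova~\cite{S} determined both tails of $K-\gs$. They involve the number
\begin{align*}
\lambda=\min\{k>1:p_k>0\}.
\end{align*}
We state the result uniformly in $\e$. The version in~\cite{S} follows on taking the
upper and lower limits as $\e\downarrow0$.

\begin{theorem}\label{main0}
Uniformly over all $\e$ and $x$ with $1\le x<\gs(\e)-1$,
\begin{align*}
\P\{K-\gs>x\,|\,W<\e\}\asymp p_1^{x}
\qquad\text{and}\qquad
\P\{K-\gs<-x\,|\,W<\e\}\asymp p_1^{(\lambda-1)x}.
\end{align*}
\end{theorem}

\subsection{Galton--Watson process with immigration}

Let $Y$ be an integer-valued random variable with distribution $(q_k:k\ge0)$ satisfying
\begin{align*}
q_0=0\qquad\text{and}\qquad\E\log Y<\infty,
\end{align*}
and let $\nu=\min\{k:q_k>0\}\ge1$. The process with immigration is given by
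$\ZZ_0=Y_0$ and
\begin{align*}
\ZZ_{n+1}=X^{(n)}_1+\dots+X^{(n)}_{\ZZ_n}+Y_{n+1},\qquad n\ge0,
\end{align*}
where the $X_i^{(n)}$ are copies of $X$, the $Y_n$ are copies of $Y$, and all of them
are independent. The smallest possible value of $\ZZ_n$ is $\nu(n+1)$. By a theorem of
Seneta~\cite{Se}, the limit $\WW=\lim\ZZ_n/a^n$ exists and lies in $(0,\infty)$ almost
surely.

Chu, Li and Ren~\cite{CLR} showed that
\begin{align*}
\log\P\{\WW<\e\}\sim-\sigma\log^2(1/\e),
\qquad\text{where }\sigma=\frac{\nu\log(1/p_1)}{2\log^2a},
\end{align*}
and the exact asymptotics was then found by Sidorova~\cite{S}. When $q_0>0$ the tail is
polynomial instead; for that case see~\cite{CLR} and the series expansion of
Kutsenko~\cite{Ku}. The limit $\WW$ is also a weighted series of i.i.d.\ positive
random variables. General formulas for the left tails of such series, in terms of their
Laplace transforms, were obtained by Lifshits~\cite{Li} for summands of finite variance
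and by Rozovskii~\cite{Ro} under weaker moment conditions. We use none of these tail
estimates.

\subsection{Main results}

Our purpose is to give a short proof of the two main theorems of~\cite{S}. For small
$\e$, let $\omega\equiv\omega(\e)>1$ be the solution of
\begin{align}\label{omega}
\omega-\log\omega+\log\log a=\log(1/\e).
\end{align}

\begin{theorem}\label{main1}
There exist bounded functions $M_1$ and $M_2$ of period $\log a$ such that, as
$\e\downarrow0$,
\begin{align*}
\P\{\WW<\e\}\sim
\exp\Big\{-\sigma\omega^2+\omega M_1(\omega)-\frac12\log\omega+M_2(\omega)\Big\}.
\end{align*}
\end{theorem}

The second theorem concerns the first generation that is not of minimal size,
\begin{align*}
\KK=\min\{n\ge0:\ZZ_n>\nu(n+1)\}.
\end{align*}
Given $\WW<\e$, it stays within a tight distance of
\begin{align}\label{gamma}
\gamma\equiv\gamma(\e)=\frac{\log(1/\e)}{\log a}
+\Big[\frac1{\log a}+\frac1{(\lambda-1)\log p_1}\Big]\log\log(1/\e).
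\end{align}

\begin{theorem}\label{main2}
There exist $c_1,c_2\in(0,\infty)$ such that, for every $x\in\Z$,
\begin{align*}
\limsup_{\e\downarrow0}\P\{\KK>\lfloor\gamma\rfloor+x\,|\,\WW<\e\}
&=\exp\big\{-c_1p_1^{-(\lambda-1)x}\big\},\\
\liminf_{\e\downarrow0}\P\{\KK>\lfloor\gamma\rfloor+x\,|\,\WW<\e\}
&=\exp\big\{-c_2p_1^{-(\lambda-1)x}\big\}.
\end{align*}
\end{theorem}

\begin{remark}
The functions $M_1,M_2$ and the constants $c_1,c_2$ are identified in
Section~\ref{s_pro}. The only facts about branching processes that we take from the
literature are the existence and positivity of $W$ and $\WW$.
\end{remark}

\subsection{Ideas of the proofs}

As in~\cite{S}, which follows~\cite{FW}, we invert a Laplace transform along a vertical
line through an approximate saddle point. The scale $N$, the saddle point $u$, and the
idea of treating both theorems through $\P\{\KK>k,\WW<\e\}$ all come from~\cite{S}.
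Two observations remove most of the work done there.

First, given the first $N$ generations, $a^N\WW$ contains at least $N$ independent
copies of $W$. Its normalised Laplace transform is therefore bounded in modulus by the
$N$-th power of that of $W$, and hence by $(1+t^2)^{-cN}$ for \emph{all} $t\in\R$.
After rescaling, this gives the majorant $(1+ct^2)^{-1}$. In~\cite{S} a bound of a
similar kind, derived from the Schr\"oder function, is used away from the saddle point,
and the line is cut into three ranges that are estimated separately. Here no cutting is
needed, and asymptotics are required only next to the real axis.

Second, we never study the Schr\"oder function itself, its zeros, or the double
products built from it. We only need the limit $G(z)=\lim p_1^{-n}\E e^{-a^nzW}$, which
is a telescoping sum of Laplace transforms of positive measures. This one formula gives
the existence of $G$, the error term that governs $\KK$, and the strict convexity of
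$\log G$.

The individual tools are classical. Up to a change of variables, $G$ is the function of
Karlin and McGregor~\cite{KM}, and bounds like Lemma~\ref{decay}(a) go back to
Dubuc~\cite{D1,D2}. The final step is the usual dominated convergence proof of the
local limit theorem~\cite[XV.5]{Fe}, applied to a tilted law as in the theory of sharp
large deviations~\cite{BR,CS,FMN}. Our contribution is to combine them into a short
argument.

Section~\ref{s_not} contains two lemmas on the transform of $W$. In Section~\ref{s_flu},
which is not needed later, we prove Theorem~\ref{main0} by a branching argument in the
spirit of~\cite{MO}. Section~\ref{s_imm} treats the transform of $\WW$, and
Section~\ref{s_lef} inverts it. Theorems~\ref{main1} and~\ref{main2} are read off in
Section~\ref{s_pro}.

\section{Notation and preliminaries without immigration}\label{s_not}

From now on we write $p=p_1$, so that $a^{-\tau}=p$. Let $f(s)=\E s^X$, let $f_n$ be
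its $n$-th iterate, and let $\phi(z)=\E e^{-zW}$ for $\Re z\ge0$. Splitting the tree at
the first generation gives the Poincar\'e equation
\begin{align}\label{pfe}
\phi(az)=f(\phi(z)).
\end{align}
On the event $Z_1=1$ the variable $aW$ is a copy of $W$. Hence the support of $W$ is
closed under division by $a$, and so it accumulates at zero. In particular, $W$ is not
concentrated on a lattice, which means that
\begin{align}\label{nonlattice}
|\phi(u+it)|<\phi(u)\qquad\text{for }u\ge0,\ t\neq0.
\end{align}

\begin{lemma}\label{decay}
{\rm(a)} There is $C$ such that $|\phi(z)|\le C|z|^{-\tau}$ whenever $\Re z\ge0$,
$z\ne0$.

{\rm(b)} For each compact interval $I\subset(0,\infty)$ there is $c>0$ such that
\begin{align*}
|\phi(u+it)|\le\phi(u)(1+t^2)^{-c}\qquad\text{for all }u\in I,\ t\in\R.
\end{align*}
\end{lemma}

\begin{proof}
(a) By~\eqref{nonlattice} and compactness,
\begin{align*}
r=\max\{|\phi(z)|:\Re z\ge0,\ 1\le|z|\le a\}<1.
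\end{align*}
On $[0,r]$ we have $f(s)\le sf(r)/r$ with $f(r)/r<1$, so $\sum_jf_j(r)<\infty$. Since
also $f(s)\le ps(1+s/p)$, equation~\eqref{pfe} gives, for $a^n\le|z|\le a^{n+1}$ and
$n\ge0$,
\begin{align*}
|\phi(z)|\le f_n(r)\le p^n\prod_{j\ge0}\big(1+f_j(r)/p\big)=O(p^n)=O(|z|^{-\tau}).
\end{align*}
For $|z|\le1$ the bound is trivial.

(b) For $u\in I$ and $t\ne0$ consider the quotient
\begin{align*}
\frac{\log\phi(u)-\log|\phi(u+it)|}{\log(1+t^2)}.
\end{align*}
It is continuous, and takes values in $(0,\infty]$ by~\eqref{nonlattice}. As $t\to0$,
Taylor's formula shows that it converges to $\frac12(\log\phi)''(u)$ uniformly on $I$.
This limit is positive, being half the variance of the non-degenerate law
$e^{-uy}\P\{W\in dy\}/\phi(u)$. By (a), the quotient exceeds $\tau/4$ for all $u\in I$
once $|t|$ is large. By compactness it is bounded below by some $c>0$.
\end{proof}

\begin{lemma}\label{limit}
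There is a holomorphic function $G$ on $\{\Re z>0\}$ such that, locally uniformly as
$n\to\infty$,
\begin{align}\label{expansion}
p^{-n}\phi(a^nz)=G(z)-p^{(\lambda-1)n}\big(bG(z)^\lambda+o(1)\big),
\qquad\text{where }b=\frac{p_\lambda}{p-p^\lambda}.
\end{align}
It satisfies $G(az)=pG(z)$, and on $(0,\infty)$ we have $G>0$, $G'<0$ and
$(\log G)''>0$.
\end{lemma}

\begin{proof}
The functions $G_n(z)=p^{-n}\phi(a^nz)$ are locally uniformly bounded by
Lemma~\ref{decay}(a). Hence, by~\eqref{pfe},
\begin{align}\label{telescope}
G_{n+1}(z)-G_n(z)=p^{-n-1}\sum_{l\ge\lambda}p_l\,\phi(a^nz)^l
=p^{(\lambda-1)n-1}\big(p_\lambda G_n(z)^\lambda+O(p^n)\big).
\end{align}
These increments are summable, so $G_n$ converges locally uniformly to a holomorphic
function $G$. Summing them from $n$ onwards gives~\eqref{expansion}, and
$G_n(az)=pG_{n+1}(z)$ gives $G(az)=pG(z)$.

The middle expression in~\eqref{telescope} is the Laplace transform of a positive
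measure on $(0,\infty)$. Therefore $G=\phi+\sum_{n\ge0}(G_{n+1}-G_n)$ is the Laplace
transform of a measure $\mu$ on $(0,\infty)$ that dominates the law of $W$. It follows
that $G(s)>0$ and $G'(s)<0$ for $s>0$. Finally, $(\log G)''(s)$ is the variance of the
non-degenerate law $e^{-sy}\mu(dy)/G(s)$, and so is positive.
\end{proof}

\section{Fluctuations in the Schr\"oder case}\label{s_flu}

\begin{proof}[Proof of Theorem~\ref{main0}]
Let $F(y)=\P\{W<y\}$. The event $\{K>n\}$ has probability $p^n$, and given this event
$a^nW$ is a copy of $W$. Thus
\begin{align}\label{late}
\P\{K>n,\,W<\e\}=p^nF(a^n\e).
\end{align}
We have $F(1)>0$ because the support of $W$ accumulates at zero. For $\e\le1$,
taking $n=\lceil\gs\rceil$ in~\eqref{late} gives $F(\e)\ge pF(1)\e^\tau$. Markov's
inequality and Lemma~\ref{decay}(a) give $F(\e)\le e\phi(1/\e)\le eC\e^\tau$. We have
recovered Dubuc's estimate
\begin{align}\label{dubuc}
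F(\e)\asymp\e^\tau=p^{\gs}\qquad\text{for }0<\e\le1.
\end{align}

For the right tail take $n=\lfloor\gs+x\rfloor$. Then $a^n\e\ge1$, so~\eqref{late} is
of order $p^{\gs+x}$, and we divide by~\eqref{dubuc}.

For the left tail let $1\le n\le\gs$. With $W_1,W_2,\dots$ independent copies of $W$,
\begin{align*}
\P\{K=n,\,W<\e\}=p^{n-1}\sum_{l\ge\lambda}p_l\,\P\{W_1+\dots+W_l<a^n\e\}.
\end{align*}
The sum lies between $p_\lambda F(a^n\e/\lambda)^\lambda$ and $F(a^n\e)^\lambda$, so it
is of order $p^{\lambda(\gs-n)}$ by~\eqref{dubuc}. Hence
$\P\{K=n\,|\,W<\e\}\asymp p^{(\lambda-1)(\gs-n)}$. Summing over $1\le n<\gs-x$
completes the proof.
\end{proof}

\section{Immigration and the Laplace transform of $\WW$}\label{s_imm}

Write $q=q_\nu$, $h(s)=\E s^Y$ and $\phi_*(z)=\E e^{-z\WW}$. Separating the
descendants of generation $n$ from those of later immigrants, we get
\begin{align*}
a^n\WW=W_1+\dots+W_{\ZZ_n}+a^{-1}\hat\WW,
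\end{align*}
where the $W_i$ are copies of $W$ and $\hat\WW$ is a copy of $\WW$, independent of each
other and of $\ZZ_0,\dots,\ZZ_n$. So for $\Re z\ge0$ and any event $A$ determined by
$\ZZ_0,\dots,\ZZ_n$,
\begin{align}\label{branch}
\E\big[e^{-za^n\WW};A\big]=\phi_*(z/a)\,\E\big[\phi(z)^{\ZZ_n};A\big].
\end{align}
In particular, the case $n=0$ gives
\begin{align}\label{it}
\phi_*(z)=\phi_*(z/a)\,h(\phi(z)).
\end{align}

We now fix the scale and the saddle point. Put
\begin{align*}
\rho=\frac{\omega}{\log a},\qquad N=\lfloor\rho\rfloor,\qquad\theta=\rho-N,
\qquad\psi=\log q+\nu\log G.
\end{align*}
Equation~\eqref{omega} says that $\e=\rho a^{-\rho}$. By Lemma~\ref{limit}, on
$(0,\infty)$ the derivative $\psi'$ is negative, strictly increasing, and satisfies
$\psi'(as)=\psi'(s)/a$. It therefore maps $(0,\infty)$ bijectively onto $(-\infty,0)$.
Define $u>0$ by $\psi'(u)=-a^{-\theta}$, so that
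\begin{align}\label{saddle}
a^N\e=-\rho\,\psi'(u).
\end{align}
The point $u$ depends only on $\theta$, and it stays in the compact interval
$I=(\psi')^{-1}([-1,-1/a])$. Fix a closed rectangle $U\subset\{\Re z>0\}$ that contains
$I$ in its interior and on which $\Re G>0$. Then $\psi$ extends holomorphically to a
neighbourhood of $U$.

In this section and the next, $k\equiv k(\e)\ge-1$ is any integer such that
\begin{align}\label{kappa}
\kappa=Np^{(\lambda-1)(N-k)}\quad\text{stays bounded as }\e\downarrow0.
\end{align}
This forces $N-k\to\infty$, so we may assume $k<N$. The transform to be inverted is
\begin{align*}
L(z)=\E\big[e^{-za^N\WW};\KK>k\big].
\end{align*}

\begin{lemma}\label{global}
With $c$ as in Lemma~\ref{decay}(b), we have $|L(u+it)|\le L(u)(1+t^2)^{-cN}$ for all
$t\in\R$.
\end{lemma}

\begin{proof}
Apply~\eqref{branch} with $n=N$ and $A=\{\KK>k\}$. Since $\ZZ_N\ge N$,
Lemma~\ref{decay}(b) gives
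\begin{align*}
|L(u+it)|\le\phi_*(u/a)\,\E\big[\phi(u)^{\ZZ_N}(1+t^2)^{-c\ZZ_N};A\big]
\le L(u)(1+t^2)^{-cN}.\qquad\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{local}
There is a continuous function $\Pi$ on $U$, positive on $I$ and not depending on $\e$
or $k$, such that uniformly in $z\in U$, as $\e\downarrow0$,
\begin{align*}
L(z)=p^{\nu N(N+1)/2}
\exp\big\{(N+1)\psi(z)-\nu b\kappa G(z)^{\lambda-1}\big\}\big(\Pi(z)+o(1)\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $m=N-k$. The event $\{\KK>k\}$ requires exactly $\nu$ immigrants in each of the
generations $0,\dots,k$, and exactly one child for each of the $\nu k(k+1)/2$
individuals in generations $0,\dots,k-1$. On this event $\ZZ_k=\nu(k+1)$.
So~\eqref{branch}, with $n=k$ and $a^mz$ in place of $z$, gives
\begin{align}\label{exact}
L(z)=p^{\nu k(k+1)/2}\,\big(q\phi(a^mz)^\nu\big)^{k+1}\,\phi_*(a^{m-1}z).
\end{align}
For $k=-1$ this identity is just the definition of $L$.

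Since $G$ is bounded away from zero on $U$, we can rewrite~\eqref{expansion} as
\begin{align}\label{one}
q\phi(a^nz)^\nu=p^{\nu n}
\exp\big\{\psi(z)-p^{(\lambda-1)n}\big(\nu bG(z)^{\lambda-1}+o(1)\big)\big\},
\qquad n\to\infty,
\end{align}
uniformly on $U$. We have
$(k+1)p^{(\lambda-1)m}=\kappa-(m-1)p^{(\lambda-1)m}=\kappa+o(1)$, and $\kappa$ is
bounded. Hence the middle factor of~\eqref{exact} equals
\begin{align}\label{middle}
p^{\nu m(k+1)}\exp\big\{(k+1)\psi(z)-\nu b\kappa G(z)^{\lambda-1}+o(1)\big\}.
\end{align}

For the last factor, write $h(\phi(a^nz))=p^{\nu n}e^{\psi(z)}B_n(z)$. As
$h(s)=qs^\nu(1+O(s))$ for $s\to0$, it follows from~\eqref{one} that $B_n=1+O(p^n)$
uniformly on $U$. So the product
\begin{align*}
\Pi(z)=\phi_*(z/a)\prod_{n\ge0}B_n(z)
\end{align*}
converges uniformly on $U$ to a continuous function, which is positive on $I$.
Iterating~\eqref{it}, we obtain
\begin{align}\label{last}
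\phi_*(a^{m-1}z)=\phi_*(z/a)\prod_{n=0}^{m-1}h(\phi(a^nz))
=p^{\nu m(m-1)/2}e^{m\psi(z)}\big(\Pi(z)+o(1)\big).
\end{align}
Insert~\eqref{middle} and~\eqref{last} into~\eqref{exact}, and use
$k(k+1)+2m(k+1)+m(m-1)=N(N+1)$.
\end{proof}

\section{Left tail of $\WW$ on the event $\{\KK>k\}$}\label{s_lef}

\begin{prop}\label{prop}
If $k\ge-1$ satisfies~\eqref{kappa} then, as $\e\downarrow0$,
\begin{align*}
\P\{\KK>k,\,\WW<\e\}\sim
\frac{p^{\nu N(N+1)/2}\,\Pi(u)}{u\sqrt{2\pi N\psi''(u)}}
\exp\big\{(N+1)\psi(u)-\rho u\psi'(u)-\nu b\kappa G(u)^{\lambda-1}\big\}.
\end{align*}
\end{prop}

\begin{proof}
Let $\e$ be so small that $cN\ge1$. The function
$y\mapsto e^{-uy}\,\P\{\KK>k,\,a^N\WW<y\}$ is integrable and left-continuous on $\R$.
Its Fourier transform $t\mapsto L(u+it)/(u+it)$ is integrable by Lemma~\ref{global}.
Hence the Fourier inversion formula holds for almost every $y$, and then for every $y$
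by left-continuity. Taking $y=a^N\e$ and replacing $t$ by $t/\sqrt N$, we get
\begin{align}\label{inversion}
\P\{\KK>k,\,\WW<\e\}=\frac{e^{uy}L(u)}{2\pi u\sqrt N}\int_\R g_\e(t)\,dt,
\end{align}
where
\begin{align*}
g_\e(t)=\frac uz\,e^{(z-u)y}\,\frac{L(z)}{L(u)},\qquad z=u+\frac{it}{\sqrt N}.
\end{align*}
Lemma~\ref{global} and Bernoulli's inequality give the majorant
\begin{align*}
|g_\e(t)|\le(1+t^2/N)^{-cN}\le(1+ct^2)^{-1},\qquad t\in\R.
\end{align*}

Now fix $t$. Then $z-u\to0$, and $z\in U$ for small $\e$. The functions $G$ and $\Pi$
are uniformly continuous on $U$, and $\Pi$ is bounded away from zero on $I$. So
Lemma~\ref{local}, equation~\eqref{saddle} and Taylor's formula yield
\begin{align*}
g_\e(t)&\sim\exp\big\{(N+1)\big(\psi(z)-\psi(u)\big)-\rho\psi'(u)(z-u)\big\}\\
&=\exp\big\{-\tfrac12\psi''(u)t^2+O(N^{-1/2})\big\},
\end{align*}
where we used $0<N+1-\rho\le1$. Since $\psi''$ lies between two positive constants on
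$I$, dominated convergence applies to $g_\e(t)-e^{-\psi''(u)t^2/2}$ and shows that
\begin{align*}
\int_\R g_\e(t)\,dt\sim\sqrt{2\pi/\psi''(u)}.
\end{align*}
Substitute this into~\eqref{inversion}, together with $y=-\rho\psi'(u)$ and the
asymptotics of $L(u)$ from Lemma~\ref{local}.
\end{proof}

\section{Proofs of the main theorems}\label{s_pro}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $k=-1$ in Proposition~\ref{prop}. Then $\KK>k$ always holds and $\kappa\to0$.
Since $N=\rho-\theta$ and $\rho=\omega/\log a$, we have
\begin{align*}
N(N+1)=\rho^2+(1-2\theta)\rho-\theta(1-\theta),\qquad
\tfrac\nu2\rho^2\log p=-\sigma\omega^2,\qquad N\sim\frac{\omega}{\log a}.
\end{align*}
Collecting powers of $\omega$ gives the stated asymptotics with
\begin{align*}
M_1&=\frac1{\log a}\Big[\nu\big(\tfrac12-\theta\big)\log p+\psi(u)-u\psi'(u)\Big],\\
M_2&=(1-\theta)\Big[\psi(u)-\tfrac\nu2\theta\log p\Big]
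+\log\frac{\Pi(u)\sqrt{\log a}}{u\sqrt{2\pi\psi''(u)}}.
\end{align*}
Both are bounded because $u\in I$. Both depend only on the fractional part $\theta$ of
$\omega/\log a$, and so have period $\log a$ in $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By~\eqref{omega}, $\omega=\log(1/\e)+\log\log(1/\e)+O(1)$. Comparison
with~\eqref{gamma} shows that
\begin{align*}
N-\lfloor\gamma\rfloor=\frac{\log\log(1/\e)}{(\lambda-1)\log(1/p)}+O(1),
\end{align*}
and therefore $Np^{(\lambda-1)(N-\lfloor\gamma\rfloor)}\asymp1$. Consequently
\begin{align*}
w(\e)=\nu b\,G(u)^{\lambda-1}Np^{(\lambda-1)(N-\lfloor\gamma\rfloor)}
\end{align*}
is bounded away from zero and infinity, and $k=\lfloor\gamma\rfloor+x$
satisfies~\eqref{kappa} for each fixed $x\in\Z$. Dividing the asymptotics of
Proposition~\ref{prop} for this $k$ by that for $k=-1$, we obtain
\begin{align*}
\P\{\KK>\lfloor\gamma\rfloor+x\,|\,\WW<\e\}\sim\exp\big\{-w(\e)p^{-(\lambda-1)x}\big\}.
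\end{align*}
As $w$ does not depend on $x$, the theorem holds with
$c_1=\liminf_{\e\downarrow0}w(\e)$ and $c_2=\limsup_{\e\downarrow0}w(\e)$.
\end{proof}

\begin{remark}
In the arXiv version of~\cite{S}, the formulas for $c_1$ and $c_2$ contain the first
power of $G(u)$ where we have $G(u)^{\lambda-1}$. The two agree for $\lambda=2$, and
the statement of the theorem is unaffected.
\end{remark}

\end{document}
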